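# Pure-state outputs of quantum channels: linear multiplicity for approximate filling, quadratic multiplicity for continuous filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Fukuda and Nechita proved that the pure-state outputs of a sequence of channels into $M_k$ fill a convex limit set when the top $m\approx 2k^4$ eigenvalues of the adjoint channels coalesce. Agrachev's index lemma lowers this to $m\approx k^2/2$ and gives nothing for smaller $m$. We prove a convergence theorem for every $m$. The limiting error is $O(k/m)$ in trace norm, so the multiplicity needed for any fixed small accuracy is exactly of order $k$. In Hilbert–Schmidt norm the error is at most $(m-\frac12)^{-1/2}$ for all $k$, with asymptotically optimal constant. We also prove exact filling below the index bound under geometric hypotheses. Finally, for $m=k^2$ the pure input can be chosen as a continuous function of the output, and this value is optimal up to a factor of about 2.

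## 1. Introduction

### Setting

Fix $k\ge2$, and let $D_k$ be the set of $k\times k$ density matrices. Identify $\mathbb C^k\otimes\mathbb C^n$ with the $k\times n$ matrices, with Hilbert–Schmidt norm $\|x\|$. The partial trace of $|x\rangle\langle y|$ is then $xy^*$. We write $\|\cdot\|_p$ for Schatten norms.

Let $\Phi_n:M_{N_n}\to M_k$ be quantum channels, and let $\mathcal V_n\subset\mathbb C^k\otimes\mathbb C^n$ be the ranges of their Stinespring isometries. The sets of outputs of pure states and of all states are
$$L_n=\{xx^*:x\in\mathcal V_n,\ \|x\|=1\},\qquad K_n=\operatorname{conv}L_n .$$

**Condition $\mathcal C_m$** [CFN]. For every $A\in D_k$, the $m$ largest eigenvalues of $\Phi_n^*(A)$ converge to a common limit $f(A)$.

These are the eigenvalues of the form $x\mapsto\operatorname{Tr}(Axx^*)$ on $\mathcal V_n$. By scaling and adding multiples of $I$, the condition extends to all Hermitian $A$. The largest eigenvalue is the support function of $K_n$. Hence $K_n$ converges in Hausdorff distance to the compact convex set $K\subset D_k$ with support function $f$.

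Interiors of subsets of $D_k$, such as $K^\circ$, are taken among the Hermitian matrices of trace one. The asymptotic Hausdorff distance between $L_n$ and $K$ is
$$\delta_p=\limsup_{n\to\infty}\ \max_{X\in K}\ \min_{Y\in L_n}\|X-Y\|_p .$$

### Previous results

The main theorem of [CFN] states that $\mathcal C_m$ with $m=(2k^2-3)k^2+1$ implies
$$K^\circ\subset\liminf L_n\subset\limsup L_n\subset K. \tag{1}$$

A better bound follows from the theory of quadratic maps. Agrachev's index lemma [AS, Chapter 20] says that a real quadratic map into $\mathbb R^d$ has a nontrivial zero if every nonzero linear combination of its components has at least $d$ positive eigenvalues. Applied to $x\mapsto xx^*-\|x\|^2X$, with $d=k^2-1$, it gives (1) for
$$m\ge\lfloor k^2/2\rfloor . \tag{2}$$
I have not seen this consequence stated, but I regard (2) as the state of the art and do not claim it as new.

The other related results I know concern special situations.

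* For channels of the form $\Psi\circ\operatorname{Tr}_{\mathbb C^m}$, Barvinok–Pataki rank reduction [B1, P] shows that $m=k$ suffices.
* The convexity theorem of [GJK] requires the multiplicity of the top eigenvalue to be exactly constant, which $\mathcal C_m$ does not imply.
* For classical outputs, Barvinok [B2] bounds the relative entropy distance from the convex hull to the image by an absolute constant. He obtains $O(m^{-1/2})$ when mixtures of $m$ points are allowed.
* Li and Poon [LP] prove that joint numerical ranges are star-shaped in large dimension.
* Lins and Parihar [LiPa] study continuous right inverses for two Hermitian forms.

### New results

Put
$$\gamma=\gamma(k,m)=\min_{r\in\mathbb Z,\ 0\le r<m/k}\ \frac1{(r+1)\left(m-kr-\frac12\right)} .$$

**Theorem 1 (every multiplicity).**

(a) If $\mathcal C_m$ holds, then $\delta_2\le\sqrt\gamma$ and $\delta_1\le\sqrt{k\gamma}$. In particular,
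$$\delta_2\le\frac1{\sqrt{m-1/2}},\qquad\text{and}\qquad \delta_1\le\frac{2k}{\sqrt{m^2-1}}\quad\text{for }m\ge2 .$$
Moreover, every invertible $X\in K$ satisfies
$$\limsup_{n\to\infty}\ \min_{Y\in L_n}\operatorname{Tr}Y(\ln Y-\ln X)\le k\gamma .$$

(b) For $m\le k$, some sequence satisfying $\mathcal C_m$ has $\delta_2\ge\sqrt{1/m-1/k}$ and $\delta_1\ge2(1-m/k)$.

Consequently, for $0<\varepsilon<2$, the least $m$ for which $\mathcal C_m$ forces $\delta_1\le\varepsilon$ lies between
$$(1-\varepsilon/2)\,k\qquad\text{and}\qquad\lceil2k/\varepsilon\rceil+1 .$$
The supremum of $\delta_2$ over all $k$ and all sequences satisfying $\mathcal C_m$ lies between $m^{-1/2}$ and $(m-\frac12)^{-1/2}$.

The proof uses complete positivity, which the index lemma ignores. The top eigenspaces are asymptotically error-correcting codes, and orthogonal codewords occupy orthogonal parts of the environment. This forces small interference terms even when there are too few dimensions to make them vanish.

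**Theorem 2 (zero error below the index bound).** Assume $\mathcal C_m$.

(a) Let $1\le r\le k$ and $m>kr-r^2/2$. Let $G_r$ be the convex hull of the extreme points of $K$ of rank at most $r$. Every compact subset of $G_r^\circ$ lies in $L_n$ for all large $n$. In particular, (1) holds if all extreme points of $K$ have rank at most $r$. For $r=1$ the condition is $m\ge k$, and it is optimal.

(b) If $N_n\to\infty$ and every proper face of $K$ has dimension at most $2m$, then $L_n\to K$ in Hausdorff distance. In particular, $\mathcal C_1$ suffices when $N_n\to\infty$ and $K$ is strictly convex.

**Theorem 3 (continuous filling).**

(a) Assume $\mathcal C_{k^2}$. For every compact $Z\subset K^\circ$ and all large $n$, there is a continuous map $x:Z\to\mathcal V_n$ with $x(X)x(X)^*=X$ for all $X\in Z$.

(b) For every $k\ge2$, this conclusion can fail under $\mathcal C_m$ with $m=\lfloor k^2/2\rfloor-1$. It fails even if only the pure state $|x(X)\rangle\langle x(X)|$ is required to be continuous.

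Thus Theorem 3 has a weaker hypothesis and a stronger conclusion than the theorem of [CFN], and its order $k^2$ is optimal.

I do not determine the least $m$ that implies (1) for arbitrary $K$. The upper bound for that question remains (2). The following lower bound shows that the Barvinok–Pataki value $m=k$ is insufficient for $k\ge10$.

**Proposition 4.** For $k\ge3$ and $m=2\lfloor k/\sqrt2\rfloor-2$, some sequence satisfying $\mathcal C_m$ violates (1) and has $\delta_1>0$.

## 2. Codes at extreme points

A *code for* $E\in D_k$ is a complex linear space $\mathcal W$ of matrices with $k$ rows such that $yy^*=\|y\|^2E$ for all $y\in\mathcal W$. By polarization, orthonormal vectors of a code satisfy the Knill–Laflamme relations [KL]
$$y_iy_j^*=\delta_{ij}E. \tag{3}$$
The connection between extreme points and codes is known for reduced density matrices; see [CJRZZ]. We need an asymptotic version.

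Call $E$ an *$M$-point* if there are orthonormal $y_1^{(n)},\dots,y_M^{(n)}\in\mathcal V_n$ with $y_i^{(n)}y_j^{(n)*}\to\delta_{ij}E$. We use the same term along subsequences.

**Lemma 5.** Under $\mathcal C_m$, every extreme point of $K$ is an $m$-point.

*Proof.* As in [CFN], first let $E$ be exposed, so that it is the unique maximizer on $K$ of some functional $\operatorname{Tr}(A\,\cdot)$. Let $\mathcal W_n\subset\mathcal V_n$ be spanned by $m$ top eigenvectors of the form $\operatorname{Tr}(Axx^*)$.

For unit vectors $z_n\in\mathcal W_n$, every cluster point of $z_nz_n^*$ lies in $K$ and maximizes this functional, so it equals $E$. Hence $zz^*\to E$ uniformly over unit $z\in\mathcal W_n$. Polarization shows that $E$ is an $m$-point.

The set of $m$-points is closed, by a diagonal argument. Exposed points are dense in the extreme points by Straszewicz's theorem. ∎

**Gram limits.** Let $z_1^{(n)},\dots,z_p^{(n)}\in\mathcal V_n$ be bounded sequences. Along a subsequence, the positive semidefinite block matrices $(z_a^{(n)}z_b^{(n)*})_{a,b}$ converge. Let $z_1,\dots,z_p$ be the block rows of the square root of the limit. These are $k\times pk$ matrices, and
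$$z_a^{(n)}z_b^{(n)*}\to z_az_b^*\qquad\text{for all }a,b .$$
We call them a *Gram limit* of the given sequences.

**Lemma 6.** Suppose that along some subsequence $L_n\to L$ in Hausdorff distance, with $L$ compact, and $E$ is an $M$-point. For each $Y\in L$, there are a matrix $x$ with $xx^*=Y$ and an $M$-dimensional code $\mathcal W$ for $E$ such that
$$zz^*/\|z\|^2\in L\qquad\text{for all nonzero }z\in\mathbb Cx+\mathcal W .$$

*Proof.* Choose unit $x^{(n)}\in\mathcal V_n$ with $x^{(n)}x^{(n)*}\to Y$. Take a Gram limit $x,y_1,\dots,y_M$ of $x^{(n)},y_1^{(n)},\dots,y_M^{(n)}$, and let $\mathcal W$ be the span of the $y_j$. If $z\neq0$ is a linear combination of the limit vectors, the same combination $z^{(n)}\in\mathcal V_n$ satisfies $z^{(n)}z^{(n)*}\to zz^*$. Dividing by traces gives the claim. ∎

Every subsequence of $(L_n)$ has a further subsequence converging in Hausdorff distance. Each such limit $L$ is contained in $K$ and, by Lemma 5, contains the extreme points of $K$.

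## 3. Proof of Theorem 1(a)

For a positive definite $S\in M_k$, define an inner product on Hermitian matrices by
$$\langle A,B\rangle_S=\operatorname{Tr}\big[(SAS)(SBS)\big],$$
with norm $\|\cdot\|_S$. The main estimate is the following.

**Lemma 7 (small interference).** Let $xx^*=Y\in D_k$, and let $\mathcal W$ be an $m$-dimensional code for $E$, consisting of matrices of the same size as $x$. There is a unit vector $y\in\mathcal W$ with $\operatorname{Re}\operatorname{Tr}(xy^*)=0$ and
$$\|xy^*+yx^*\|_S^2\le2\gamma\,\operatorname{Tr}(SYS)\operatorname{Tr}(SES).$$

*Proof.* Let $r$ attain the minimum defining $\gamma$, and put $p=m-kr\ge1$. Let $\Pi$ project onto the span of $\min(r,k)$ top eigenvectors of $SES$. Then $E'=(I-\Pi)SES(I-\Pi)$ satisfies
$$\|E'\|_\infty\le\frac{\operatorname{Tr}(SES)}{r+1}. \tag{4}$$

The equation $\Pi Syx^*=0$ imposes at most $kr$ complex linear conditions on $y$. Choose orthonormal solutions $y_1,\dots,y_p\in\mathcal W$. Put
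$$w_j=(I-\Pi)Sy_j,\qquad T_j=Sy_jx^*S=w_jx^*S .$$

Let $W$ be the block column with blocks $w_1,\dots,w_p$. By (3), $WW^*=I_p\otimes E'$. Therefore
$$\sum_{j=1}^p\|T_j\|_2^2=\|Wx^*S\|_2^2\le\|W\|_\infty^2\,\|x^*S\|_2^2=\|E'\|_\infty\operatorname{Tr}(SYS). \tag{5}$$

Consider the nonnegative real quadratic form $q(y)=\|xy^*+yx^*\|_S^2$ on the complex span of the $y_j$. This space has the real orthonormal basis $y_1,iy_1,\dots,y_p,iy_p$, and
$$q(y_j)+q(iy_j)=\|T_j+T_j^*\|_2^2+\|T_j-T_j^*\|_2^2=4\|T_j\|_2^2 .$$
By (4) and (5), the trace of $q$ is at most $4\operatorname{Tr}(SYS)\operatorname{Tr}(SES)/(r+1)$.

The real subspace defined by $\operatorname{Re}\operatorname{Tr}(xy^*)=0$ has dimension at least $2p-1$. Restricting $q$ to it does not increase the trace. It therefore contains a unit vector with
$$q(y)\le\frac{4\operatorname{Tr}(SYS)\operatorname{Tr}(SES)}{(r+1)(2p-1)},$$
which is the stated bound. ∎

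**Lemma 8.** Assume $\mathcal C_m$, and let $L$ be a subsequential Hausdorff limit of $(L_n)$. For every $X\in K$ and every positive definite $S$, there is $Y\in L$ with
$$\|X-Y\|_S^2\le\gamma\,\operatorname{Tr}(SYS)\operatorname{Tr}(SXS). \tag{6}$$

*Proof.* Let $Y$ minimize $\|X-Y\|_S$ over $L$. Fix an extreme point $E$ of $K$. Take $x$ and $\mathcal W$ from Lemmas 5 and 6, and take $y$ from Lemma 7. Put $C=xy^*+yx^*$.

The vector $z_s=x\cos s+y\sin s$ has norm one, so
$$z_sz_s^*=Y+sC+s^2(E-Y)+O(s^3)$$
lies in $L$. Expanding,
$$\|X-z_sz_s^*\|_S^2=\|X-Y\|_S^2-2s\langle X-Y,C\rangle_S+s^2\big(\|C\|_S^2-2\langle X-Y,E-Y\rangle_S\big)+O(s^3).$$
This function has a minimum at $s=0$, so the coefficient of $s^2$ is nonnegative. By Lemma 7,
$$\langle X-Y,E-Y\rangle_S\le\gamma\,\operatorname{Tr}(SYS)\operatorname{Tr}(SES).$$

Both sides are affine in $E$, and the inequality holds at every extreme point of $K$. It therefore holds at $E=X$, which gives (6). ∎

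*The norm bounds.* Taking $S=I$ gives $\|X-Y\|_2^2\le\gamma$. Since $L$ was an arbitrary subsequential limit, $\delta_2\le\sqrt\gamma$. The inequality $\|\cdot\|_1\le\sqrt k\,\|\cdot\|_2$ gives $\delta_1\le\sqrt{k\gamma}$.

The choice $r=0$ shows $\gamma\le1/(m-\frac12)$. For $m\ge2$, the choice $r=\lfloor m/(2k)\rfloor$ gives
$$r+1\ge\frac{m+1}{2k},\qquad m-kr-\frac12\ge\frac{m-1}2,\qquad\text{so}\qquad\gamma\le\frac{4k}{m^2-1}.$$

*The entropy bound.* For invertible $X$, take $S=X^{-1/4}$ in Lemma 8 and put $w=\|SYS\|_2$. Then $SXS=X^{1/2}$ and $\langle X,Y\rangle_S=\langle X,X\rangle_S=1$. Hence $\|X-Y\|_S^2=w^2-1$, and $w\ge1$.

We also have $\operatorname{Tr}(SYS)\le\sqrt k\,w$ and $\operatorname{Tr}X^{1/2}\le\sqrt k$. So (6) gives $w-w^{-1}\le k\gamma$.

Relative entropy is at most the sandwiched Rényi divergence of order 2 [ML], which is $\ln\operatorname{Tr}[(X^{-1/4}YX^{-1/4})^2]$. Thus
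$$\operatorname{Tr}Y(\ln Y-\ln X)\le2\ln w\le w-w^{-1}\le k\gamma .$$
The left side is continuous in $Y\in D_k$, and $L$ was arbitrary, so the claimed bound follows. ∎

## 4. Proof of Theorem 2

### Part (a)

We use the following observation. Let $\mathcal W$ be an $m$-dimensional code for a state $E$ of rank at most $r$, and let $z$ be any matrix of the same size. The columns of each $y\in\mathcal W$ lie in the range of $E$, so the compression of $zy^*+yz^*$ to $\ker E$ vanishes. Hermitian matrices with this property form a real space of dimension at most $k^2-(k-r)^2<2m$. Hence
$$\text{some unit }y\in\mathcal W\text{ satisfies }zy^*+yz^*=0. \tag{7}$$

Suppose the assertion is false. Then, along a subsequence, there are states $X_n\notin L_n$ converging to some $X\in G_r^\circ$. We construct a preimage of $X$ that survives perturbation.

Since $G_r^\circ\ne\emptyset$, there are extreme points $F_1,\dots,F_{k^2}$ of $K$, of rank at most $r$, forming a basis of the Hermitian matrices. Choose $0<\varepsilon\le\frac12$ so small that:

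* $X-\sum_j\varepsilon^{2j}F_j$ lies in the cone generated by $G_r$;
* the matrices $2F_j+R_j$ form a basis whenever the $R_j$ are Hermitian with $\|R_j\|_2\le4\varepsilon$.

We can then write
$$X=\sum_{i=1}^pt_iE_i+\sum_{j=1}^{k^2}\varepsilon^{2j}F_j,$$
with $t_i\ge0$ and extreme points $E_i$ of rank at most $r$. Apply Lemma 5 to all the $E_i$ and $F_j$, and take one joint Gram limit. This gives an $m$-dimensional code for each of them.

Using (7), choose vectors $u_1,\dots,u_p,v_1,\dots,v_{k^2}$, in this order, from the respective codes. We require $\|u_i\|^2=t_i$ and $\|v_j\|=\varepsilon^j$. We also require each new vector $y$ to satisfy $zy^*+yz^*=0$, where $z$ is the sum of its predecessors. The total sum $x$ then satisfies $xx^*=X$.

For $c\in\mathbb R^{k^2}$, put
$$g(c)=\Big(x+\sum_jc_jv_j\Big)\Big(x+\sum_jc_jv_j\Big)^* .$$
Then $\partial_jg(0)=xv_j^*+v_jx^*$. The sum of the predecessors of $v_j$ contributes zero to this expression. The sum of its successors has norm at most $2\varepsilon^{j+1}$. Consequently
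$$\partial_jg(0)=\varepsilon^{2j}(2F_j+R_j),\qquad\|R_j\|_2\le4\varepsilon ,$$
and the derivative of $g$ at $0$ is invertible.

Form the same linear combinations of the original vectors in $\mathcal V_n$. This gives quadratic polynomial maps $g_n$ whose coefficients converge to those of $g$. By the inverse function theorem, uniformly for $C^1$-small perturbations, the image of $g_n$ contains a fixed neighbourhood of $X$ for all large $n$ in the subsequence.

Thus $X_n=z_nz_n^*$ for some $z_n\in\mathcal V_n$. Taking traces gives $\|z_n\|=1$, so $X_n\in L_n$, a contradiction. Optimality for $r=1$ is shown in §6.1. ∎

### Part (b)

We combine an index argument on faces with the star-centre idea of [LP]. Let $L$ be a subsequential Hausdorff limit of $(L_n)$. We must show $L=K$, and may assume $\dim K\ge1$.

*Step 1: every face $F$ of dimension at most $2m$ lies in $L$.*

Let $X\in F$, and let $Y$ be a Hilbert–Schmidt nearest point to $X$ in the nonempty compact set $L\cap F$. Suppose $A=X-Y\ne0$. Some extreme point $E$ of $F$ satisfies $\operatorname{Tr}A(E-Y)>0$. Take $x$ and $\mathcal W$ from Lemmas 5 and 6.

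For $y\in\mathcal W$ and small real $s$, the state
$$Y_s=\frac{(x+sy)(x+sy)^*}{\|x+sy\|^2}=Y+\frac{sD(y)+s^2\|y\|^2(E-Y)}{\|x+sy\|^2}$$
lies in $L$, where
$$D(y)=xy^*+yx^*-\operatorname{Tr}(xy^*+yx^*)\,Y .$$
A convex combination of $Y_s$ and $Y_{-s}$ with positive weights lies in $[Y,E]\subset F$. Since $F$ is a face, $Y_s\in F$.

It follows that $D(y)$ is parallel to $F$. By minimality of $Y$, it is also orthogonal to $A$. The real linear map $D$ therefore has rank at most $2m-1$, so $D(y)=0$ for some $y\neq0$. For this $y$ and small $s\ne0$, the state $Y_s$ is closer to $X$ than $Y$ is, a contradiction.

In particular, $L$ contains the relative boundary of $K$.

*Step 2: $L$ is star-shaped.*

The equation $yz^*=0$ imposes at most $k^2$ complex linear conditions on $y$. We can therefore choose successively $\lceil N_n/k^2\rceil$ unit vectors $y_i\in\mathcal V_n$ with $y_iy_j^*=0$ for $i\ne j$.

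Their number tends to infinity and $D_k$ is compact. So some $k^2$ of their outputs lie within $o(1)$ of one another. Along a further subsequence we obtain a $k^2$-point $P\in K$.

Given $Y\in L$, apply Lemma 6 to $Y$ and $P$. The code has real dimension $2k^2>k^2$, so it contains a unit $y$ with $xy^*+yx^*=0$. The vectors $x\cos s+y\sin s$ show that $[Y,P]\subset L$.

Every point of $K$ lies on a segment from $P$ to the relative boundary. Hence $L=K$. ∎

## 5. Proof of Theorem 3(a)

Replacing $Z$ by its convex hull, we assume that $Z$ is convex.

**Lemma 9.** Let $\mathcal W\subset\mathcal V_n$ have complex dimension $k^2$, let $z:Z\to\mathcal V_n$ be continuous, and let $\eta>0$. There is a continuous $y:Z\to\mathcal W$ with $\|y\|=1$ and $\|zy^*+yz^*\|_1\le\eta$ throughout $Z$.

*Proof.* The maps $B(X):y\mapsto z(X)y^*+yz(X)^*$ form a continuous family in $\operatorname{Hom}(\mathbb R^{2k^2},\mathbb R^{k^2})$. Approximate this family uniformly on $Z\subset\mathbb R^{k^2-1}$ by a polynomial family $B'$.

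The set $\Sigma$ of nonsurjective maps is a finite union of submanifolds of codimension at least $k^2+1$. Hence $\Sigma-B'(\mathbb R^{k^2-1})$ has measure zero. After adding an arbitrarily small constant, we may assume that $B'(X)$ is surjective for every $X$.

Its kernels form a vector bundle of rank $k^2$ over the contractible set $Z$. This bundle is trivial, so it has a continuous unit section $y$. If $B'$ is close enough to $B$, then $\|B(X)y(X)\|_1\le\eta$ on $Z$. ∎

Choose extreme points $E_1,\dots,E_J$ of $K$ whose convex hull contains $Z$ in its interior. Let $\Gamma$ be the cone they generate. Fix $0<\delta\le\frac12$ such that $X+\Delta\in\Gamma$ whenever $X\in Z$ and $\Delta$ is Hermitian with $\|\Delta\|_1\le2\delta$.

A triangulation of the polytope, with vertices among the $E_j$, gives continuous functions $\beta_j:\Gamma\to[0,\infty)$ such that
$$T=\sum_j\beta_j(T)E_j,\qquad\sum_j\beta_j(T)=\operatorname{Tr}T .$$

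By Lemma 5, for all large $n$ there are $k^2$-dimensional subspaces $\mathcal W_j\subset\mathcal V_n$ with
$$\|yy^*-E_j\|_1\le\delta/4\qquad\text{for all unit }y\in\mathcal W_j .$$
Fix such an $n$. Starting from $x_0=0$, we construct continuous maps $x_\ell:Z\to\mathcal V_n$ satisfying
$$\|x_\ell(X)x_\ell(X)^*-(1-2^{-\ell})X\|_1\le2^{-\ell}\delta\qquad(X\in Z). \tag{8}$$

Suppose $x_\ell$ is given, and suppress the argument $X$. Put
$$T=(1-2^{-\ell-1})X-x_\ell x_\ell^* .$$
By (8), $T=2^{-\ell-1}(X+\Delta)$ with $\|\Delta\|_1\le2\delta$. Thus $T\in\Gamma$ and $\operatorname{Tr}T\le2^{-\ell}$.

Put $z_0=x_\ell$ and $\eta=2^{-\ell-2}\delta/J$. For $j=1,\dots,J$, apply Lemma 9 to $z_{j-1}$ and $\mathcal W_j$ to obtain $y_j$, and set
$$z_j=z_{j-1}+\sqrt{\beta_j(T)}\;y_j .$$
Let $x_{\ell+1}=z_J$. Since each $\beta_j(T)\le1$,
$$\|x_{\ell+1}x_{\ell+1}^*-x_\ell x_\ell^*-T\|_1\le\frac\delta4\operatorname{Tr}T+J\eta\le2^{-\ell-1}\delta .$$
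This is (8) for $\ell+1$.

Also $\|x_{\ell+1}-x_\ell\|\le J2^{-\ell/2}$ on $Z$. The maps $x_\ell$ therefore converge uniformly to a continuous map $x$, and (8) gives $x(X)x(X)^*=X$. ∎

## 6. Lower bounds

All our examples are constant sequences. This is permitted, because a fixed channel has a Stinespring dilation with environment $\mathbb C^n$ for every large $n$.

### 6.1. Proof of Theorem 1(b)

Let $\mathcal V_n$ consist of the matrices supported in the first $m$ columns. Then $\Phi_n^*(A)=A\otimes I_m$, so $\mathcal C_m$ holds and $K=D_k$. The set $L_n$ consists of the states of rank at most $m$. Each such state $Y$ satisfies
$$\|Y-I/k\|_2^2=\operatorname{Tr}Y^2-\frac1k\ge\frac1m-\frac1k,\qquad\|Y-I/k\|_1\ge\frac{2(k-m)}k .$$
The extreme points of $K$ have rank one, so the case $m=k-1$ also proves the optimality claim in Theorem 2(a). ∎

### 6.2. From Hermitian tuples to channels

For Hermitian operators $H_1,\dots,H_p$ on a finite-dimensional space $V$, put
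$$H(u)=\sum_au_aH_a,\qquad Q(x)=(\langle x,H_ax\rangle)_a,\qquad K_0=\operatorname{conv}\{Q(x):\|x\|=1\}.$$

**Lemma 10.** Suppose that $p\le k^2-1$ and that the top eigenvalue of every $H(u)$ has multiplicity at least $m$. There are a channel into $M_k$ satisfying $\mathcal C_m$, with input space containing $V$, and an affine map $\iota$ with these properties:

* $\iota(\operatorname{int}K_0)\subset K^\circ$.
* If a unit vector has output $\iota(v)$, then its $V$-component $x$ is nonzero and $Q(x/\|x\|)=v$.

*Proof.* Put $d=k^2-1$ and $s=d-p$. Extend each $H_a$ by zero to $V\oplus(\mathbb C^m)^{\oplus s}$. Let $H_{p+1},\dots,H_d$ be the projections onto the $s$ new summands. Every real combination of these $d$ operators has top eigenvalue of multiplicity at least $m$, since this holds on each summand.

Let $\sigma_1,\dots,\sigma_d$ be a basis of the traceless Hermitian matrices, and define
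$$\Phi(\rho)=\operatorname{Tr}(\rho)\,\frac Ik+c\sum_{a=1}^d\operatorname{Tr}(\rho H_a)\,\sigma_a .$$
This map preserves traces. Its Choi matrix $I\otimes I/k+c\sum_aH_a^T\otimes\sigma_a$ is positive for small $c>0$. So $\Phi$ is a channel satisfying $\mathcal C_m$.

In the coordinates $(\operatorname{Tr}\rho H_a)_a$, the set $K$ is the convex hull of $K_0\times\{0\}$ and the last $s$ standard basis vectors. In these coordinates, take $\iota(v)=(v,1,\dots,1)/(s+1)$. This point is interior when $v$ is. A unit vector with this output has $\|x\|^2=1/(s+1)$ and $Q(x)=v/(s+1)$. ∎

### 6.3. Proof of Theorem 3(b)

For $k=2$ we have $m=1$, and the identity channel is a counterexample. Let $k\ge3$. Then $m=\lfloor k^2/2\rfloor-1\ge3$ and $p=2m+1\le k^2-1$.

Take anticommuting Hermitian involutions $\Gamma_1,\dots,\Gamma_p$ on $\mathbb C^{2^m}$. For $u\in S^{2m}$, let $\mathcal S_u$ be the $+1$ eigenspace of the involution $\sum_au_a\Gamma_a$. These spaces form the half-spinor bundle $\mathcal S$, of rank $2^{m-1}$.

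We use the classical fact that its reduced class generates $\widetilde K(S^{2m})$ [ABS]. By Bott's integrality theorem [H], its Chern class $c_m(\mathcal S)$ is $\pm(m-1)!$ times a generator of $H^{2m}(S^{2m};\mathbb Z)$. In particular, it is nonzero.

Put $b=2^{m-1}-m$. For fixed $u$, the linear maps $R:\mathbb C^{2^m}\to\mathbb C^b$ that are not surjective on $\mathcal S_u$ have real codimension $2(m+1)$. This exceeds $\dim S^{2m}$, so some $R$ is surjective on every $\mathcal S_u$.

Let $V=\ker R$. The spaces $\mathcal E_u=\mathcal S_u\cap V$ form a bundle $\mathcal E$ of rank $m$, and $\mathcal S\cong\mathcal E\oplus\mathbb C^b$. Thus the top Chern class $c_m(\mathcal E)$ is nonzero, and $\mathcal E$ has no nowhere-vanishing section.

Let $H_a$ be the compression of $\Gamma_a$ to $V$. For unit $u$, the top eigenvalue of $H(u)$ is $1$, with eigenspace $\mathcal E_u$. Hence $K_0$ is the unit ball. By compactness, there is $t\in(0,1)$ such that the $(m+1)$-st eigenvalue of $H(u)$ is less than $t$ for every unit $u$.

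Apply Lemma 10, and let $Z=\iota(tS^{2m})\subset K^\circ$. Suppose there were a continuous family of pure inputs with outputs $\iota(tu)$. Complex line bundles on $S^{2m}$ are trivial for $m\ge2$, so this family lifts to a continuous family of unit vectors.

Normalizing their $V$-components gives continuous unit vectors $x(u)\in V$ with $Q(x(u))=tu$. Then $\langle x(u),H(u)x(u)\rangle=t$, so $x(u)$ is not orthogonal to $\mathcal E_u$. Its projection onto $\mathcal E_u$ is a nowhere-vanishing section of $\mathcal E$, a contradiction. ∎

### 6.4. Proof of Proposition 4

Let $q=\lfloor k/\sqrt2\rfloor\ge2$, and let $J$ be an antiunitary operator on $\mathbb C^{2q}$ with $J^2=-I$. The Hermitian matrices commuting with $J$ are the quaternionic Hermitian matrices. They form a real space $\mathcal H$ of dimension $2q^2-q$, and all their eigenvalues have even multiplicity.

Let $A_1,\dots,A_p$ be a basis of the traceless part of $\mathcal H$, so that $p\le k^2-1$. Put $H_a=A_a\otimes I_{q-1}$. Every $H(u)$ has top eigenvalue of multiplicity at least $2(q-1)=m$. This eigenvalue is positive for $u\ne0$, so $0\in\operatorname{int}K_0$.

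Suppose a unit vector $x\in\mathbb C^{2q}\otimes\mathbb C^{q-1}$ satisfies $Q(x)=0$. Its marginal $\rho$ on $\mathbb C^{2q}$ has rank at most $q-1$. The state $\rho'=(\rho+J\rho J^{-1})/2$ lies in $\mathcal H$ and is orthogonal to every $A_a$. Hence $\rho'=I/(2q)$. This is impossible, since $\operatorname{rank}\rho'\le2q-2$.

Lemma 10 now gives a channel for which $\iota(0)\in K^\circ$ lies outside the compact set of pure-state outputs. ∎
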